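\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\eV}{\text{eV}}
\newcommand{\BR}{\text{BR}}
\newcommand{\diag}{\text{diag}}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Constraining the Neutrino Mass Spectrum\\ via the Flavor Structure of Fermion Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the constraints on the Majorana neutrino mass matrix that follow, without flavor symmetries, from the product of coupling matrices along a fermion line. Kanemura and Sugiyama found three groups of such products for six scalar multiplets and singlet fermions. We allow new fields in arbitrary representations and diagrams of any loop order, for irreducible lines on which no fermion state is repeated. We prove that there are exactly three viable outcomes: one neutrino is massless, the mass matrix is unconstrained, or the heaviest mass equals the sum of the other two. The last outcome arises from an antisymmetric matrix multiplied by a Hermitian one. It is missing from the earlier classification, even for the field content considered there, and it leaves all mixing angles and phases free. We realize it in renormalizable one-loop and two-loop models, and give conditions under which it holds to all orders in gauge and scalar couplings. It predicts $\sum_i m_i\simeq0.115\,\eV$ for the normal ordering and $0.100\,\eV$ for the inverted one.
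\end{abstract}

\maketitle

\section{Introduction}

The measured couplings of the Higgs boson support the Standard Model~(SM) account of the masses of the weak bosons and heavy fermions. The origin of neutrino masses is still unknown. If they are of the Majorana type, a very large number of models can generate them~\cite{review}, so predictions shared by many models are valuable.

Kanemura and Sugiyama~\cite{KS} proposed to look for such predictions in the product of Yukawa matrices along the fermion line, which does not depend on how the scalar lines are closed. For six scalar multiplets and $Z_2$-odd singlet fermions, they obtained three viable groups for the mass matrix $m_\nu$:
\begin{equation}
\text{I}:\ Y_A\,y_\ell\,X_{SR}\,y_\ell\,Y_A^T,\qquad
\text{II}:\ y_\ell\,X_{SR}^*\,y_\ell,\qquad
\text{III}:\ X_{SL}.
\label{eq:KS}
\end{equation}
Here $Y_A$ is the antisymmetric coupling of a charged singlet scalar $s_1^+$ to two lepton doublets, $y_\ell$ is the charged lepton Yukawa matrix, and $X_{SR}$ and $X_{SL}$ are symmetric. Only Group-I restricts the spectrum, through $\det m_\nu=0$. The assumptions of that analysis are spelled out in Ref.~\cite{AKSS}. Later, Felkl, Herrero-Garc\'ia and Schmidt~\cite{FHS} treated all models in which $Y_A$ is attached to an external neutrino. In their linear case, $m_\nu=XY_A+(XY_A)^T$ with free $X$, the null vector $v$ of $Y_A$ obeys $v^Tm_\nu v=0$. This restricts $Y_A$ but not the masses.

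In this letter, we first classify fermion lines for an arbitrary content of scalars and fermions, and find exactly which mass matrices each line can produce. Besides singular and unconstrained matrices, there is just one further viable possibility,
\begin{equation}
m_h=m_a+m_b,
\label{eq:sum}
\end{equation}
where $m_h$ is the heaviest mass and $m_a$, $m_b$ are the other two. Next, we construct models in which eq.~\eqref{eq:sum} is the leading prediction. One of them uses only Yukawa interactions considered in Ref.~\cite{KS}, so a fourth group must be added to eq.~\eqref{eq:KS}.

Equation~\eqref{eq:sum} itself is known. It holds in the Zee-Wolfenstein~(ZW) model~\cite{ZW}, which is excluded by the measured mixing~\cite{He}. He and Zee studied it as the ansatz of a real traceless mass matrix, noting that a commutator is traceless~\cite{HZ}, and it has been derived from modular $A_4$ symmetry~\cite{CKPS}. What is new here, to our knowledge, is that it follows from unrestricted complex Yukawa matrices, with arbitrary mixing, and that it completes the classification. Classifications by diagram topologies~\cite{CFH}, operators~\cite{GV} or the lightest new particle~\cite{HS} address different questions.

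\section{Classification of Flavor Structure}

We write all fermions as left-handed Weyl fields. A \emph{species} consists of three generations of one multiplet, such as the lepton doublet $L$ or the singlet $e^c$. New species and new scalars may be present in any number and any representation, including colored ones. Gauge interactions change neither the species nor the generation.

A \emph{coupling} is the $3\times3$ matrix of one Yukawa interaction or mass term. It is a \emph{link} if it joins two different species. Otherwise it is a \emph{self-coupling}, which is symmetric or antisymmetric. The SM links $y_\ell$, $y_u$ and $y_d$ are fixed and invertible. All other couplings are free, since no flavor symmetry is imposed.

A fermion line passes through species $L=a_0,a_1,\dots,a_N=L$, with a coupling $Y_k$ between $a_{k-1}$ and $a_k$. A propagator joins a field to its conjugate, so $N$ is odd and
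\begin{equation}
m_\nu\propto W+W^T,\qquad W=Y_1\,Y_2^*\,Y_3\cdots Y_N ,
\label{eq:W}
\end{equation}
where the rows of $Y_k$ refer to $a_{k-1}$. A line is identified with its reverse. As in Ref.~\cite{KS}, we assume that one line dominates, treat fermion masses as insertions, and absorb the rest of the diagram into the overall factor. We say that a line \emph{vanishes} if $W+W^T=0$ identically.

A nonvanishing line is called \emph{simple} if it obeys two rules.
\begin{enumerate}
\item No internal state is repeated. Internal positions of opposite parity carry conjugate states, so this means $a_j\ne a_k$ whenever $0<j<k<N$ and $k-j$ is even.
\item The line is irreducible in the following sense. A \emph{return} is the use of one coupling at two consecutive vertices, giving a factor $\pm YY^\dagger$. Deleting one or more returns must always leave a vanishing line.
\end{enumerate}
Rule~1 extends the rule of Ref.~\cite{KS} for charged leptons to all species. The reason for rule~2 is that a return carries no net charge, so no assignment of Abelian charges allows the longer line and forbids the shorter one. We do not impose the further rule of Ref.~\cite{KS} that $\ell_L$ and $\ell_R$ be adjacent.

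Finally, an \emph{arm} is a piece of a line that leaves $L$ along a chain of links through other species, passes one self-coupling, and retraces the chain. A self-coupling of $L$ alone also counts as an arm. The matrix of an arm has the form $PXP^T$, where $X$ is the self-coupling or its conjugate. It is therefore an arbitrary symmetric or an arbitrary antisymmetric matrix.

Oscillation data require $m_\nu$ to have rank two or three, and we consider only such matrices.

\begin{theorem}
Every simple line belongs to one of three classes.

\noindent\textbf{Class-S (singular).} Either $W=ARA$, with the same antisymmetric self-coupling $A$ of $L$ at both ends, or $W=A_1A_2^*A_3$, with three different antisymmetric arms. The line produces exactly the symmetric matrices with $\det m_\nu=0$.

\noindent\textbf{Class-H (Hermitian).} $W=YY^\dagger A$, with a single coupling $Y$ and an antisymmetric arm $A$. If $Y$ is a free link or a symmetric self-coupling, the line produces exactly the symmetric matrices obeying eq.~\eqref{eq:sum}. The other choices give experimentally excluded subsets: $Y=y_\ell$ gives the ZW matrix, and antisymmetric $Y$ gives the masses $(m,m,0)$.

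\noindent\textbf{Class-U (unconstrained).} Every other simple line produces all symmetric matrices of rank two or three.
\end{theorem}

Examples are listed in Table~\ref{tab:lines}. Group-I lies in Class-S, while Groups II and III lie in Class-U.

\begin{table}[t]
\begin{tabular}{l|c|l}
$W$ & Class & Status in Ref.~\cite{KS}\\ \hline\hline
$Y_A\,y_\ell\,Y_S\,y_\ell\,Y_A$,\quad $Y_A\,y_\ell\,Y^sM_\psi^*(Y^s)^Ty_\ell\,Y_A$ & S & Group-I\\
$Y_A\,Y_\Delta^*\,Y_A$ & S & not listed\\ \hline
$y_\ell\,Y_S^*\,y_\ell$,\quad $y_\ell\,(Y^s)^*M_\psi(Y^s)^\dagger y_\ell$ & U & Group-II\\
$Y_\Delta$,\quad $Y^\eta M_\psi^*(Y^\eta)^T$ & U & Group-III\\
$y_\ell\,(Y^s)^*(Y^\eta)^T$ & U & not listed\\ \hline
$y_\ell^2\,Y_A$ & H & excluded (ZW)\\
$Y^\eta(Y^\eta)^\dagger Y_A$,\quad $Y_\Delta Y_\Delta^\dagger Y_A$ & H & not listed
\end{tabular}
\caption{Some simple lines for the fields of Ref.~\cite{KS}. The matrices $Y_A$, $Y_\Delta$, $Y_S$, $Y^s$, $Y^\eta$ and $M_\psi$ multiply $LLs_1^+$, $LL\Delta$, $e^ce^cs^{--}$, $e^c\psi s_2^-$, $L\psi\eta$ and $\psi\psi$. Here $\Delta$ is a triplet scalar, $\eta$ is a doublet scalar, the $s$ fields are singlet scalars, and $\psi$ is a singlet fermion.}
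\label{tab:lines}
\end{table}

We prove Theorem~1 in six steps. Write $[a]$ for the antisymmetric matrix defined by $[a]z=a\times z$. For $a\neq0$, its kernel is spanned by $a$ and its image is the plane $a^Tz=0$.

Call a family of mass matrices \emph{covariant} if it is stable under $m_\nu\to g\,m_\nu g^T$ for every invertible $g$. Complex symmetric matrices of equal rank are related by such a transformation. A covariant family is thus unconstrained once it contains one matrix of rank two and one of rank three. We will use two sets of examples:
\begin{align}
\bigl(DA+(DA)^T\bigr)_{ij}&=(d_i-d_j)A_{ij},\qquad D=\diag(d_1,d_2,d_3),
\label{eq:E1}\\
[a][b]+[b][a]&=ab^T+ba^T-2(a^Tb)\,\mathbf 1 .
\label{eq:E2}
\end{align}
For distinct $d_i$ and antisymmetric $A$, eq.~\eqref{eq:E1} gives every symmetric matrix with zero diagonal, and these include both ranks. For $a=e_3$, eq.~\eqref{eq:E2} has rank two if $b=e_3$ and rank three if $b=e_1+e_3$. Steps 1--4 concern lines that obey rule~1 and have no return.

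\emph{Step 1: counting.} By rule~1, each species is visited at most twice internally. A link has at least one end at a species other than $L$, and each visit to that species uses the link at most once. Hence each link occurs at most twice. A self-coupling of a species other than $L$ uses both visits, so it occurs once. A self-coupling of $L$ can be repeated only as $Y_1$ and $Y_N$, because any other repetition requires a return or a third internal $L$.

The line is a closed walk, so each species meets an even number of ends of couplings. The links used once therefore form a graph in which all degrees are even. If this graph has an edge, it contains a cycle. The SM links form no cycle. Thus either some free link occurs exactly once, or every link on the line occurs twice. We postpone lines of the form $ARA$ to Step~4.

\emph{Step 2: a free link occurs once.} Write $W=PXQ$, where $X$ is this link or its conjugate. Let $m$ be any symmetric matrix. Every complex plane contains a nonzero vector with $v^Tmv=0$, so we can choose two independent such vectors $v$ and $w$. In a basis beginning with $v$ and $w$, we have $m_{11}=m_{22}=0$. Then
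\begin{equation}
W_0=\begin{pmatrix}0&0&0\\ m_{12}&0&m_{23}\\ m_{13}&0&m_{33}/2\end{pmatrix}
\end{equation}
satisfies $W_0+W_0^T=m$, $v^TW_0=0$ and $W_0w=0$.

Give invertible values to all other links and symmetric couplings. Each antisymmetric coupling occurs once. If $P$ contains none of them, it is invertible. Otherwise, choose the first one so that the product up to it has the image $\{z:v^Tz=0\}$. Choose each later one so that its image does not contain the one-dimensional kernel of the preceding product. Then $P$ has this same plane as its image. Treat $Q^T$ likewise, with $w$ in place of $v$.

The columns of $W_0$ now lie in the image of $P$, and its rows lie in the image of $Q^T$. Hence $PXQ=W_0$ can be solved for $X$, and the line produces every symmetric matrix.

\emph{Step 3: every link occurs twice.} A species other than $L$ that was visited once would meet a link used once. It must therefore be visited twice, and it meets either two links, or one link and one self-coupling. Once the walk has left $L$, its course is forced until it reaches $L$ again.

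Cutting the line at its internal $L$'s gives at most three pieces. Each is an arm or a \emph{ring}, by which we mean a cycle of links through $L$. A ring must be traversed twice. It contains a free link, so its matrix $Z$ is arbitrary. Arms have odd length and $N$ is odd. The line thus consists of one arm, of three arms, or of one arm and a doubled ring.

(a) A single arm produces every symmetric matrix if it is symmetric, and vanishes if it is antisymmetric.

(b) For three arms, $W=C_1C_2^*C_3$. The only possible dependence among them is that $C_1=C_3$ is a self-coupling of $L$, which is symmetric since $ARA$ has been postponed. Such a line vanishes for antisymmetric $C_2$. For symmetric $C_2$, the choice $C_1=\mathbf 1$ gives every symmetric matrix.

For independent arms, the family is covariant under $C_{1,3}\to gC_{1,3}g^T$ and $C_2^*\to(g^T)^{-1}C_2^*g^{-1}$. With no antisymmetric arm, set two arms to $\mathbf 1$. With one, set the others to $D$ and $\mathbf 1$ and use eq.~\eqref{eq:E1}. With two, set the third to $\mathbf 1$ and use eq.~\eqref{eq:E2}. All these lines are unconstrained. With three antisymmetric arms, we have
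\begin{equation}
[a][b][c]=(a\times c)\,b^T-(b^Tc)\,[a].
\end{equation}
The quadratic form of $m_\nu$ is then a product of two arbitrary linear forms. These products are exactly the forms of rank at most two.

(c) Let $C$ be the arm that accompanies a doubled ring. If $C$ is at an end, the two traversals have the same direction, since there is no return. Rule~1 then requires the ring to have odd length. If $C$ is in the middle, the second traversal is either reversed, or has the same direction with a ring of even length. Renaming $C^*$ as $C$ where needed, we obtain
\begin{equation}
W=CZ^*Z,\qquad W=ZCZ^T,\qquad W=ZCZ^* .
\end{equation}
For symmetric $C$, the choice $Z=\mathbf 1$ gives every symmetric matrix. For antisymmetric $C$, the second line vanishes. The first and third are covariant under, respectively,
\begin{align}
C&\to gCg^T, & Z&\to(g^\dagger)^{-1}Zg^T,\\
C&\to(g^\dagger)^{-1}C(g^*)^{-1}, & Z&\to gZg^\dagger .
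\end{align}
In the first line, a real diagonal $Z$ gives the matrices of eq.~\eqref{eq:E1}. In the third, $Z=\mathbf 1+B$ with real antisymmetric $B$ gives $W+W^T=2(BC+CB)$, and eq.~\eqref{eq:E2} applies. Both lines are unconstrained.

\emph{Step 4: $W=ARA$.} Here $m_\nu\propto A(R+R^T)A$ is singular, as is familiar from the Zee-Babu model~\cite{ZB}. The piece $R$ contains neither $A$ nor an internal $L$. By Steps 2 and 3(a), either $R$ is an antisymmetric arm and the line vanishes, or $R+R^T$ is an arbitrary symmetric matrix. In the latter case, given a singular $m$ with $mv=0$, take $A=[v]$. In a basis ending with $v$, both $m$ and $A$ reduce to $2\times2$ blocks. The block of $A$ is invertible, so $A(R+R^T)A=m$ has a solution.

Steps 2--4 also show that the only vanishing line with no return and fewer than two internal $L$'s is a single antisymmetric arm.

\emph{Step 5: lines with a return.} A return at vertices $k$ and $k+1$ implies $a_{k-1}=a_{k+1}$. By rule~1 it must lie at an end of the line, so we may write $W=YY^\dagger V$. The line $V$ has at most one internal $L$, and it vanishes by rule~2.

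If $V$ has no return, it is an antisymmetric arm $A$. This arm does not contain $Y$. Indeed, if $Y$ is a link, the species $a_1$ would be visited three times. If $Y$ is a self-coupling, we would have the vanishing line $AA^\dagger A$.

If $V$ has a return, that return lies at the far end. Both internal $L$'s are then used, and $Y$ is a link. Deleting both returns must leave a vanishing line, hence an antisymmetric arm $A$. Deleting only the second leaves $YY^\dagger A$, which does not vanish by eq.~\eqref{eq:E1}. This contradicts rule~2. Every simple line with a return is therefore in Class-H.

\emph{Step 6: the spectrum in Class-H.} Absorbing the overall factor into $A$, we have
\begin{equation}
m_\nu=X_HA+(X_HA)^T,\qquad X_H=X_H^\dagger .
\label{eq:H}
\end{equation}
Diagonalize $X_H$ by a unitary change of the basis of $L$. In general this is not the basis of the charged lepton masses. Three rephasings make the three entries of $A$ real and leave $X_H$ unchanged. By eq.~\eqref{eq:E1}, $m_\nu$ is now real and traceless. The masses are the moduli of three real numbers whose sum is zero, which proves eq.~\eqref{eq:sum}.

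If $Y=y_\ell$, the diagonal of $m_\nu$ vanishes in the charged lepton basis, which is the ZW form. If $Y$ is antisymmetric, $YY^\dagger$ has a double eigenvalue. An off-diagonal entry in eq.~\eqref{eq:E1} then vanishes, and the masses are $(m,m,0)$.

Conversely, let $m$ obey eq.~\eqref{eq:sum}. A unitary change of basis brings it to $\diag(m_a,m_b,-m_h)$, which is real, traceless and indefinite. Choose any real unit vector $x$ with $x^Tmx=0$, and rotate it to $e_3$. In this basis, with real $p,q,r,t$,
\begin{equation}
m=\begin{pmatrix}p&q&r\\ q&-p&t\\ r&t&0\end{pmatrix},\quad
A=\begin{pmatrix}0&1&0\\ -1&0&0\\ 0&0&0\end{pmatrix},\quad
X_H=\begin{pmatrix}q&-p/2&t\\ -p/2&0&-r\\ t&-r&0\end{pmatrix}+\xi\,\mathbf 1
\label{eq:sol}
\end{equation}
solve eq.~\eqref{eq:H} for every real $\xi$. For large $\xi$, we can write $X_H=Ud^2U^\dagger$ with unitary $U$ and positive diagonal $d$. This equals $YY^\dagger$ for $Y=UdU^T$, which is allowed both for a free link and for a symmetric self-coupling. This completes the proof of Theorem~1.

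The theorem also holds if new species have more than three generations, because the extra ones can be decoupled and the constraints involve only $3\times3$ matrices acting on $L$. With fewer generations, the constraints of Classes S and H remain, but further ones can appear. Lines that violate rule~1 are not classified here.

\medskip
Next, we show that Class-H can be the leading contribution in a complete model. We take $A=Y_A$ and define
\begin{equation}
\text{Group-IV}:\quad m_\nu\propto X_HY_A+(X_HY_A)^T ,
\label{eq:IV}
\end{equation}
with a free Hermitian matrix $X_H$. The following result sums all diagrams, and uses neither the two rules nor the insertion approximation for heavy masses.

\begin{theorem}
Let the Yukawa interactions of $L$ be
\begin{equation}
-\mathcal L_L=\frac12(Y_A)_{\ell\ell'}\,L_\ell\epsilon L_{\ell'}\,s_1^+
+\sum_\alpha(u_\alpha)_\ell\,L_\ell\,\chi_\alpha\,\varphi_\alpha+\text{h.c.},
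\end{equation}
where the $\varphi_\alpha$ are scalars and the $\chi_\alpha$ are distinct fermion multiplets, including the three $e^c$. Suppose that the rest of the theory, including its vacuum,
\begin{enumerate}
\item[(i)] conserves, for each $\alpha$, a fermion number carried by $\chi_\alpha$ but not by $L$, the other $\chi_\beta$ or the scalars, and
\item[(ii)] conserves CP, with all parameters real.\footnote{We neglect the quark mixing phase, which enters only through closed quark loops.}
\end{enumerate}
Then, to all orders in the couplings outside $\mathcal L_L$,
\begin{equation}
m_\nu=X_HY_A+(X_HY_A)^T+\delta m,\qquad X_H=\sum_\alpha c_\alpha\,u_\alpha u_\alpha^\dagger ,
\end{equation}
where the $c_\alpha$ are real and $\delta m$ is of fifth or higher order in $Y_A$ and the $u_\alpha$.
\end{theorem}

To prove this, expand $m_\nu$ at the matching scale in powers of $Y_A$, the $u_\alpha$ and their conjugates. Without $\mathcal L_L$, the theory has a $\text{U}(3)$ symmetry acting on $L$, so every term must transform as $m_\nu$ does. By (i), a term contains $u_\alpha$ and $u_\alpha^\dagger$ equally often for each $\alpha$. The overall phase of $L$ then requires one more $Y_A$ than $Y_A^\dagger$.

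Through fourth order, the only possible terms are $Y_A$, $Y_AY_A^\dagger Y_A$, $\text{tr}(Y_A^\dagger Y_A)Y_A$, $(u_\alpha^\dagger u_\alpha)Y_A$, $u_\alpha u_\alpha^\dagger Y_A$ and their transposes. The first four are antisymmetric and drop out. By (ii), conjugating $Y_A$ and the $u_\alpha$ conjugates $m_\nu$, so the coefficients of the remaining terms are real. This proves Theorem~2.

The correction shifts each mass by at most the spectral norm of $\delta m$, which has two more Yukawa factors than the leading term. We now give two models in which that leading term is nonzero.

\emph{A two-loop model.} Add to the SM the scalar $s_1^+$, a doublet $\eta$ with hypercharge $1/2$, a neutral complex singlet scalar $\sigma$, and three singlet Dirac fermions $(\psi_i,\psi_i')$. Impose an unbroken $\text{U}(1)_D$ under which $\eta$, $\sigma$ and $\psi_i'$ have charge $+1$ and $\psi_i$ has charge $-1$. Apart from the $Y_A$ term and real terms of the scalar potential, the allowed new terms are
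\begin{equation}
-\mathcal L=Y^\eta_{\ell i}\,(L_\ell\epsilon\eta)\,\psi_i+M_i\,\psi_i\psi_i'
+\kappa\,(\eta^\dagger\Phi)\,\sigma+\lambda\,(\eta\epsilon\Phi)\,\sigma^*s_1^-+\text{h.c.},
\end{equation}
where $\Phi$ is the Higgs doublet. The masses $M_i$ are real, and rephasing $\sigma$ and $s_1^+$ makes $\kappa$ and $\lambda$ real. Conditions (i) and (ii) thus hold automatically.

Lepton number is conserved unless $Y_A$, $\kappa$ and $\lambda$ are all nonzero, and $m_\nu$ first arises at two loops. There is one two-loop diagram containing $Y^\eta$. Its fermion line passes from $\nu$ through $\psi_i$ and $\ell_L$ to $\nu^c$, and is attached in turn to $\eta^0$, $\eta^+$ and $s_1^+$. The $\eta^0$ mixes into $\sigma$ through $\kappa\langle\phi^0\rangle$, and the three scalar lines meet at the vertex $\lambda\langle\phi^0\rangle\eta^+\sigma^*s_1^-$. Up to a common sign, the coefficient for the $i$-th column of $Y^\eta$ is the Euclidean integral
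\begin{align}
c_i=\kappa\lambda\langle\phi^0\rangle^2\int\frac{d^4p\,d^4q}{(2\pi)^8}\,
&\frac{p\cdot q}{(p^2+M_i^2)(p^2+\mu_1^2)(p^2+\mu_2^2)}\nonumber\\
&\times\frac{1}{q^2\,(q^2+m_{s}^2)\,[(p-q)^2+m_{\eta^+}^2]} ,
\label{eq:ci}
\end{align}
where $\mu_{1,2}$ are the masses of the two $\eta^0$--$\sigma$ eigenstates and $m_s$ is the mass of $s_1^+$.

The integral and its subintegrals converge by power counting. Averaging over $q\to-q$ replaces $p\cdot q/[(p-q)^2+m_{\eta^+}^2]$ by
\begin{equation}
\frac{2(p\cdot q)^2}{[(p-q)^2+m_{\eta^+}^2]\,[(p+q)^2+m_{\eta^+}^2]} ,
\end{equation}
so the integral is strictly positive. The $c_i$ are therefore nonzero and have the same sign, which can be absorbed into $Y_A$.

By Theorem~2, the diagrams with $y_\ell^2$ only add a fixed real diagonal matrix to $X_H$. For large enough $\xi$ in eq.~\eqref{eq:sol}, the remainder is positive and can be written as $Y^\eta\,\diag(c_i)(Y^\eta)^\dagger$. The model thus produces every flavor structure that obeys eq.~\eqref{eq:sum}. As a dimensional estimate, if $\kappa$ and the new masses are about $1\,\text{TeV}$, the observed scale requires $\lambda\,|Y^\eta|^2|Y_A|\sim10^{-7}$.

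This model lies within the setting of Ref.~\cite{KS}. The parity $(-1)^D$ is its unbroken $Z_2$, the fields $\psi_i$ and $\psi_i'$ are $Z_2$-odd singlets, and $\sigma$ serves only to close the scalar lines. The fermion line contains a single charged lepton and so obeys both rules of that work. Hence the list in eq.~\eqref{eq:KS} is incomplete.

\emph{A one-loop model.} Take the ZW model, in which only the doublet $\Phi_2$ couples to leptons, and add three vector-like charged singlet leptons with the same $Z_2$ parity as $e^c$. Let $\mathcal M=V\diag(M_k)V'^\dagger$ be the $6\times6$ charged lepton mass matrix, whose first three rows belong to $L$. The neutrinos couple to $\phi_2^\pm$ through these three rows divided by $\langle\phi_2^0\rangle$. The chirality-flipping propagator is $V'\diag[M_k/(p^2+M_k^2)]V^\dagger$. The Zee diagram therefore gives eq.~\eqref{eq:IV} with
\begin{equation}
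(X_H)_{\ell\ell'}=\sum_{k=1}^6V_{\ell k}V^*_{\ell'k}\int\frac{d^4p}{(2\pi)^4}\,
\frac{M_k^2}{(p^2+M_k^2)(p^2+m_{H_1}^2)(p^2+m_{H_2}^2)} ,
\end{equation}
where $m_{H_{1,2}}$ are the charged scalar masses. This matrix is Hermitian, so eq.~\eqref{eq:sum} is exact at one loop for any mixing between light and heavy leptons. The heavy states supply the off-diagonal entries of $X_H$ that the ZW model lacks.

\section{Discussion}

Equation~\eqref{eq:sum} fixes the absolute mass scale. It is equivalent to $(\sum_im_i^2)^2=2\sum_im_i^4$. With $\Delta_{a,b}=m_h^2-m_{a,b}^2$, this gives
\begin{equation}
m_h^2=\frac13\Bigl(\Delta_a+\Delta_b+2\sqrt{\Delta_a^2-\Delta_a\Delta_b+\Delta_b^2}\Bigr).
\end{equation}
We use rounded values from the global fit~\cite{NuFIT}: $\Delta m^2_{21}=7.5\times10^{-5}\,\eV^2$, $\sin^2\theta_{12}=0.31$ and $\sin^2\theta_{13}=0.022$. The largest splitting is taken as $2.51\times10^{-3}\,\eV^2$ for the normal ordering~(NO) and $2.48\times10^{-3}\,\eV^2$ for the inverted ordering~(IO). The results are in Table~\ref{tab:pred}. The Class-H masses agree with those of Ref.~\cite{CKPS}, up to the choice of inputs. Unlike in that model, the Majorana phases are free here, so the whole range of $|(m_\nu)_{ee}|$ is attained.

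\begin{table}[t]
\begin{tabular}{c|c||c|c|c}
Class & Ordering & $(m_1,m_2,m_3)$ & $\sum_im_i$ & $|(m_\nu)_{ee}|$\\ \hline\hline
S & NO & $(0,\ 8.7,\ 50.1)$ & $59$ & $1.5$--$3.7$\\
H & NO & $(28.1,\ 29.4,\ 57.4)$ & $115$ & $8.8$--$29$\\ \hline
S & IO & $(49.0,\ 49.8,\ 0)$ & $99$ & $18$--$48$\\
H & IO & $(49.0,\ 49.8,\ 0.76)$ & $100$ & $18$--$48$
\end{tabular}
\caption{Predictions of the two constrained classes, in meV.}
\label{tab:pred}
\end{table}

For NO, the two constrained classes are well separated both in cosmology and in neutrinoless double beta decay. For IO, these probes cannot distinguish them in practice. A firm bound $\sum_im_i<0.09\,\eV$ or $|(m_\nu)_{ee}|<8\,\text{meV}$ would exclude all of Class-H. The DESI and cosmic microwave background data give $\sum_im_i<0.064\,\eV$ at 95\% confidence level in $\Lambda$CDM, and $\sum_im_i<0.16\,\eV$ with evolving dark energy~\cite{DESI}. Class-H is thus disfavored in the former cosmology and allowed in the latter.

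Group-IV also restricts the decays of $s_1^+$. Let $m_\nu=U^*\diag(m_1,m_2,m_3)U^\dagger$, with the Majorana phases included in the mixing matrix $U$, and let $v$ be the unit null vector of $Y_A$. In Step~6, $A$ and $m_\nu$ were real in the same basis, and a real rotation then diagonalizes $m_\nu$. Since the masses are distinct and nonzero, $U$ is unique up to signs. Up to a phase, we therefore have
\begin{equation}
v_\ell=U_{\ell a}x_a+U_{\ell b}x_b+iU_{\ell h}x_h,\qquad
m_ax_a^2+m_bx_b^2=m_hx_h^2 ,
\label{eq:v}
\end{equation}
with a \emph{real} unit vector $x$. By eq.~\eqref{eq:sol}, every such $x$ occurs. For a given $m_\nu$, the ratios of the entries of $Y_A$ thus depend on one real parameter, whereas the condition $v^Tm_\nu v=0$ of Ref.~\cite{FHS} leaves two.

Normalized to the leptonic width, and neglecting lepton masses and mixing with heavy leptons, $\BR(s_1^-\to\ell\nu)=(1-|v_\ell|^2)/2$. For NO, eq.~\eqref{eq:v} gives $x_3^2\ge m_1/(m_1+m_3)=0.328$. It follows that
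\begin{equation}
|v_e|\le\cos\theta_{13}\sqrt{1-x_3^2}+\sin\theta_{13}\,|x_3|\le0.896,\qquad
\BR(s_1^-\to e\nu)\ge0.098 ,
\end{equation}
for all CP phases. For the same masses, the general linear case allows $(U^\dagger v)_3=0$, and a suitable Majorana phase then gives $\BR(s_1^-\to e\nu)\simeq0.03$. Charged scalar decays can therefore test the Hermiticity of $X_H$ even after the spectrum is known.

\section{Conclusion}

In this letter, we have classified the simple fermion lines for Majorana neutrino masses, with new fields in arbitrary representations and at any loop order. A viable line either gives a massless neutrino, or leaves the mass matrix unconstrained, or makes the heaviest mass equal to the sum of the other two. With three generations of each species, no such line restricts the mixing angles or the physical CP phases.

The third possibility adds the group $m_\nu\propto X_HY_A+(X_HY_A)^T$ to the three of Ref.~\cite{KS}. It is the leading structure in a two-loop model with a dark sector and in a one-loop model with vector-like leptons, neither of which has a flavor symmetry. Under the conditions of Theorem~2, it is corrected only at fifth order in the Yukawa couplings of the lepton doublets. Cosmology, neutrinoless double beta decay and charged scalar decays can test this group as a whole.

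\end{document}
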